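\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\B}{\mathbb B}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\mathrm d}
\newcommand{\dcc}{d_{\mathrm{cc}}}
\newcommand{\Klin}{K_{\mathrm{lin}}}
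\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Volume growth of word balls in nilpotent groups of class 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a finitely generated nilpotent group of class $3$, with any finite symmetric generating set, the ball of radius $n$ is shown to have $cn^Q+O(n^{Q-1})$ elements. This settles the class $3$ case of the volume conjecture recorded by Breuillard and Le Donne. The proof combines second-order variations of horizontal paths with a volume estimate for the set where these variations degenerate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The growth of a nilpotent group is governed by the sub-Finsler geometry of its asymptotic cone. Let $\Gamma$ be a finitely generated infinite nilpotent group, let $S$ be a finite symmetric generating set, and put
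\[
W_n:=\{g\in\Gamma : |g|_S\le n\},
\]
where $|\cdot|_S$ is the word length. Pansu \cite{Pansu} proved that $\#W_n\sim cn^Q$. Here $Q$ is the homogeneous dimension of the asymptotic cone, and $c>0$ is the suitably normalized volume of its unit ball. It is a folklore conjecture, recorded and studied by Breuillard and Le Donne \cite{BL}, that the error term is $O(n^{Q-1})$. Stoll \cite{Stoll} proved this in class $2$. We prove it in class $3$.

\begin{theorem}\label{main}
Let $\Gamma$ be a finitely generated infinite nilpotent group of class at most $3$, and let $S$ be a finite symmetric generating set. Then
\[
\#W_n=cn^Q+O(n^{Q-1})\qquad\text{as } n\to\infty .
\]
\end{theorem}

The exponent cannot be lowered, see Example~\ref{sharp}. The proof also locates the elements of the ball. If $\Gamma$ is torsion-free, we view it as a subset of its asymptotic cone, as explained in Section~\ref{setting}, and write $\dcc(g)$ for the distance from the identity to $g$ in Pansu's limit metric. Put $P_n:=\{g\in\Gamma:\dcc(g)\le n\}$.

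\begin{theorem}\label{shape}
If in addition $\Gamma$ is torsion-free, then
\[
\#(W_n\mathbin{\triangle}P_n)=O(n^{Q-1})
\qquad\text{and}\qquad
\frac1{\#W_n}\sum_{g\in W_n}\bigl|\,|g|_S-\dcc(g)\bigr|=O(1).
\]
\end{theorem}

Both theorems are proved in Section~\ref{proofs}. In class $s\ge3$, the error term $O(n^{Q-2/(3s)})$ was obtained in \cite{BL}, and Gianella \cite{Gianella} improved it to $O(n^{Q-1/s})$, see also \cite{Bodart}. To our knowledge, $O(n^{Q-1/3})$ was the best available bound in class $3$. For related estimates on Lie groups, see \cite{LNNR,LNT}. These results rest on uniform comparisons between two metrics. In particular, Stoll shows that in class $2$ the word metric is at bounded distance from a certain sub-Finsler metric. Bodart \cite{Bodart} proved that this statement is false in class $3$. Moreover, because of abnormal geodesics, the difference $|\,|g|_S-\dcc(g)|$ can be of order $\sqrt n$ on $W_n$ already in class $2$, see \cite{BL}. By Theorem~\ref{shape}, such large differences are rare.

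We describe the strategy. After rescaling by $\eps=1/n$, the word ball lies between two sets $B^-\subseteq B^+$. The set $B^+$ is a Euclidean $O(\eps)$-neighbourhood of the unit ball of the cone, and $B^-$ consists of the points that are reached in a topologically stable way. This is shown in Section~\ref{sandwich}, and it remains to bound the volume of $B^+\setminus B^-$. In Section~\ref{cones} we attach to each path a convex body $K$, spanned by its first-order variations and by its length-preserving second-order variations. If $K$ has thickness about $\mu$, then from every point near the end-point one enters $B^-$ by moving a distance about $\eps/\mu$ along any direction of a certain cone. In Section~\ref{models} we parametrize the end-points by polynomial maps of bounded complexity whose derivatives take values essentially in $K$. This makes the set where $K$ is thin small. The cones are narrow and vary with the path, so we also have to control how many different ones occur near a given point. The count is carried out in Section~\ref{layer}.

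Several ingredients have precedents. Le Donne and Nalon \cite{LN} balance the cost of correcting an end-point against the measure of the set where that cost is large, one dyadic scale at a time, in free-Carnot groups of step $2$. We use the same balance, and we also use the selection of vectors of maximal volume from \cite{HL,LN}. Cancelling the first-order effect of a variation by taking more parameters than equations is standard, see \cite{AS,Stoll,LNNR}. Our splicing of words is in the spirit of Burago's lemma \cite{Burago}. Critical values of polynomial maps are used to bound sets of abnormal end-points in \cite{LMOPV}, and the volume bound for nearly critical values extends a method of Yomdin \cite{YC}.

The hypothesis on the class is essential to the argument. It makes the end-point a cubic function of the variation, so that every term except the quadratic one is odd and can be cancelled by the Borsuk--Ulam theorem. We make no claim about groups of class $4$ or more.

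\section{Nilpotent groups of class 3 and their asymptotic cones}\label{setting}

Until Section~\ref{proofs} the group $\Gamma$ is torsion-free, of class at most $3$, and $S=\{s_1,\dots,s_m\}$. We identify the Malcev completion of $\Gamma$ with its Lie algebra $\n$ through the exponential map. Choose a decomposition $\n=V_1\oplus V_2\oplus V_3$ with $V_2\oplus V_3=[\n,\n]$ and $V_3=[\n,[\n,\n]]$. Discarding the $V_3$-component of the bracket of two elements of $V_1$, we get a stratified Lie algebra $\g$ on the same vector space. The corresponding Carnot group $\G$ is also identified with $\g$. The subalgebra $\g':=V_2\oplus V_3$ is abelian, both in $\n$ and in $\g$. We denote by $\pi$ the projection to $V_1$, by $\delta_t$ the dilation that multiplies $V_j$ by $t^j$, and we set $d:=\dim\g$ and $Q:=\sum_j j\dim V_j$.

We fix a scalar product and identify $\g$ with $\R^d$. The symbols $|\cdot|$, $\vol$ and $B_r$ stand for the Euclidean norm, the Lebesgue measure and the closed Euclidean ball of radius $r$ centered at $0$. Throughout, $n$ is a large integer and $\eps:=1/n$. The constants $c,C$, and those implicit in $\lesssim$, in $O(\cdot)$ and in the word \emph{bounded}, depend only on $\Gamma$, $S$ and the choices made in this section.

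A \emph{body} is a compact convex symmetric neighbourhood $T$ of $0$, and $\|\cdot\|_T$ is the norm with unit ball $T$. If $T\subseteq K$ are bodies, then by considering $\conv(T\cup\{\pm w\})$ one sees that
\begin{equation}\label{convex}
\|w\|_T\vol(T)\lesssim\vol(K)\qquad\text{for every } w\in K .
\end{equation}

Put $e_i:=\pi(s_i)$. We call the indices $i$ \emph{letters}.

\begin{definition}
A \emph{path} is a Lipschitz map $z\colon[0,T]\to\R^m$ with $z(0)=0$ and non-decreasing coordinates. Its \emph{length} is $\ell(z):=\sum_iz_i(T)$. The \emph{mass} of the letter $i$ in an interval $I$ is $\int_I\de z_i$. We put $p:=\sum_iz_ie_i$, we let $\gamma$ be the curve in $\G$ that starts at the identity and solves $\dot\gamma=\gamma\,\dot p$, and we write $\End(z):=\gamma(T)$.
\end{definition}

Pansu's limit metric is given by $\dcc(x):=\min\{\ell(z):\End(z)=x\}$. Its unit ball is $\B:=\{\dcc\le1\}$. Multiplying a path by $\lambda>0$ applies $\delta_\lambda$ to its end-point. A family of paths is \emph{continuous} if it is defined on a common interval and is continuous in the uniform norm.

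\begin{remark}
Differentiating shows that
\begin{equation}\label{flux}
\gamma(t)=\exp\Bigl(\int_{p|_{[0,t]}}\cA\Bigr)\exp(p(t)),
\qquad\text{where}\quad
\cA:=\tfrac12[p,\de p]+\tfrac13[p,[p,\de p]],
\end{equation}
compare \cite{LLNPR}. Here $\cA$ is a $\g'$-valued $1$-form on $V_1$. By the Jacobi identity,
\begin{equation}\label{dA}
\de\cA(v,w)=[v,w]+[p,[v,w]] .
\end{equation}
Integrating by parts in \eqref{flux}, we get, for paths of bounded length,
\begin{equation}\label{lip}
|\End(z)-\End(z')|\lesssim\sup_t|z(t)-z'(t)| .
\end{equation}
\end{remark}

\begin{remark}\label{ballbox}
There is a continuous family $(\kappa_c)_{c\in[-1,1]^d}$ of paths of bounded length with $\End(\kappa_c)=c$. Indeed, by the proof of Chow's theorem \cite{Montgomery}, some map $(t_1,\dots,t_k)\mapsto\prod_j\exp(t_je_{i_j})$ is a submersion at a point with positive coordinates. Take a local section, append a fixed path leading back to the identity, and dilate. In particular, on bounded sets,
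\begin{equation}\label{holder}
|\dcc(x)-\dcc(y)|\lesssim|x-y|^{1/3}.
\end{equation}
\end{remark}

Finally, we compare words with paths. We denote by $|w|$ the length of a word $w$ and by $\overline w\in\Gamma$ its value. Let $z_w$ be the path that advances by $\eps$ along the $i$-th coordinate whenever $w$ reads $s_i$. On bounded sets, the product $\delta_\eps(\delta_n x\cdot\delta_n y)$, computed in $\n$, differs from the product of $x$ and $y$ in $\G$ by $O(\eps|y|)$. Also, $\delta_\eps s_i=\eps e_i+O(\eps^2)$. So each letter contributes an error $O(\eps^2)$, and the discrete Gr\"onwall inequality gives
\begin{equation}\label{wordpath}
|\delta_\eps\overline w-\End(z_w)|\lesssim\eps\qquad\text{if } |w|\lesssim n .
\end{equation}
Conversely, given a path $z$ of bounded length, let $w(z)$ be the word that reads $s_i$ each time $\lfloor z_i/\eps\rfloor$ increases, with ties broken arbitrarily. By \eqref{lip} and \eqref{wordpath},
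\begin{equation}\label{pathword}
|w(z)|\le n\,\ell(z)\qquad\text{and}\qquad|\delta_\eps\overline{w(z)}-\End(z)|\lesssim\eps .
\end{equation}
Fix a bounded Borel set $F\subseteq\n$ whose left translates by $\Gamma$ partition $\n$. The same comparison of products shows that $|\delta_\eps(gf)-\delta_\eps g|\lesssim\eps$ for $g\in\Gamma$ and $f\in F$, provided that one of these two points lies in a given bounded set. We fix $C_0\ge1$ such that this error, for points within distance $1$ of $\B$, and the error in \eqref{wordpath}, for $|w|\le n$, are both at most $C_0\eps/2$.

\section{The word ball between two sets}\label{sandwich}

Let $C_1\ge C_0$ be a constant, to be fixed in Proposition~\ref{between}.

\begin{definition}
A point $y\in\R^d$ is \emph{stably reached} if there are a closed cube $\Delta\subseteq\R^d$ and a continuous family $(z_c)_{c\in\Delta}$ of paths of length at most $1-C_1\eps$ with the following property. Every continuous map $\Theta\colon\Delta\to\R^d$ such that $\sup_c|\Theta(c)-\End(z_c)|\le C_1\eps$ takes the value $y$. We denote by $B^-$ the interior of the set of stably reached points, and we put $B^+:=\B+B_{C_0\eps}$.
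\end{definition}

\begin{proposition}\label{between}
If $C_1$ is large enough, then each of the sets $\B$, $\delta_\eps(W_nF)$ and $\delta_\eps(P_nF)$ contains $B^-$ and is contained in $B^+$.
\end{proposition}

The difficulty is to hit a prescribed element of $\Gamma$ exactly. We use the following theorem of Stromquist and Woodall \cite{SW}. Given $k$ non-atomic probability measures on an interval and $\lambda\in[0,1]$, there is a union of at most $C(k)$ intervals to which each of them gives measure $\lambda$. Applying it repeatedly to the positive and negative variations of the coordinates of a curve, we obtain the next statement.

\begin{lemma}\label{split}
Let $\alpha\colon[0,T]\to\R^k$ be Lipschitz, and let $\lambda_1,\dots,\lambda_l\ge0$ have sum $1$. Then $[0,T]$ can be partitioned into sets $E_1,\dots,E_l$, each a union of at most $C(k,l)$ intervals, such that $\int_{E_j}\de\alpha=\lambda_j(\alpha(T)-\alpha(0))$ for every $j$.
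\end{lemma}

We say that some words \emph{travel together} if each can be cut into the same number $T$ of blocks of bounded length, possibly empty, so that for every $t\le T$ the numbers of occurrences of each letter in their first $t$ blocks differ by $O(1)$.

\begin{lemma}\label{splice}
Let $w^1,\dots,w^l$, with $l\le d+1$, travel together. Let $g\in\Gamma$ be a convex combination, in $\n$, of their values, and assume that $\pi(\overline{w^j})=\pi(g)$ for all $j$. Then $|g|_S\le|w^1|+O(1)$.
\end{lemma}

\begin{proof}
The group $A:=\Gamma\cap\g'$ is a lattice in $\g'$, and $\pi(\Gamma)=\Gamma/A$ is a lattice in $V_1$. Fix a basis $(b_k)$ of $A$. For $h\in\Gamma$ and $b\in A$ we have
\begin{equation}\label{conj}
hbh^{-1}=b+[\pi(h),b].
\end{equation}
Write $g=\sum_j\lambda_j\overline{w^j}$ and $\overline{w^j}=a_jg$, with $a_j\in A$. On $\g'$, the map $a\mapsto ag=g+a+\frac12[a,g]$ is affine and injective. Hence $\sum_j\lambda_ja_j=0$.

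Let $w^j(t)\in\Gamma$ be the value of the first $t$ blocks of $w^j$, and put $v(t):=\pi(w^1(t))$. Choose elements $h_j(t)\in\Gamma$ of bounded length, with $h_j(0)=h_j(T)=1$, such that
\[
\alpha_j(t):=w^j(t)\,h_j(t)\,w^1(t)^{-1}\in A .
\]
Then $\alpha_j(0)=0$ and $\alpha_j(T)=a_j-a_1$. The increment $\alpha_j(t+1)-\alpha_j(t)$ is the conjugate by $w^j(t)$ of a bounded element of $A$. By \eqref{conj} it lies in $C\cX$, where
\[
\cX:=\Bigl\{b+\sum_k[\xi_k,b_k] : b\in\g'\cap B_1,\ \xi_k\in\conv\{\pm v(t):0\le t\le T\}\Bigr\}.
\]

Extend $v$ and the $\alpha_j$ piecewise linearly, and apply Lemma~\ref{split} to $(\alpha_1,\dots,\alpha_l)$. We get $\sum_j\int_{E_j}\de\alpha_j=-a_1$. Round the end-points of the intervals to the nearest integers. This changes the sum by an element of $C\cX$.

We now build a word $w$. For each interval $[t,t']$ of $E_j$, take the corresponding blocks of $w^j$, preceded by a word for $h_j(t)^{-1}$ and followed by a word for $h_j(t')$. The value of this piece is $w^1(t)^{-1}(\alpha_j(t')-\alpha_j(t))\,w^1(t')$. Concatenating the pieces in order gives a word $w$ with $|w|\le|w^1|+O(1)$ and with value $(\sum_j\int_{E_j}\de\alpha_j)\,\overline{w^1}$. Therefore $g=a\,\overline w$ for some $a\in A\cap C\cX$.

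Write $a=\sum_k[\xi_k,b_k]+O(1)$, with $\xi_k\in C\conv\{\pm v(t)\}$. By Carath\'eodory's theorem, $\xi_k$ is a sum of boundedly many terms $\pm\lambda v(t)$ with $\lambda\in[0,1]$. Apply Lemma~\ref{split} to $v|_{[0,t]}$ for each such term. It follows that $\xi_k$ is, up to $O(1)$, a sum of boundedly many terms $\pm v(t)$ with $t$ an integer. For each of them, insert into $w$ a word for $b_k^{\pm1}$, after a prefix whose projection is $v(t)+O(1)$. By \eqref{conj}, this multiplies the value on the left by $\pm[v(t),b_k]+O(1)$, and it does not affect the other insertions. What remains to be corrected is a bounded element of $A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{between}]
The inclusions in $B^+$ follow from the choice of $C_0$. Let $y$ be stably reached by $(z_c)$. Taking $\Theta(c)=\End(z_c)$ shows that $y\in\B$. Let $g\in\Gamma$ satisfy $y\in\delta_\eps(gF)$, so that $|y-\delta_\eps g|\le C_0\eps$. Taking $\Theta(c)=\End(z_c)+y-\delta_\eps g$ shows that $g\in P_n$.

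Triangulate $\Delta$ so finely that the paths corresponding to a common simplex are within uniform distance $\eps$. The words $w_c:=w(z_c)$ at the vertices of a simplex then travel together, and the projections of their values differ by at most some constant $C$. Whenever $|\pi(\overline{w_c})-\pi(g)|\le C$, append to $w_c$ a word of bounded length so that the two projections become equal. Let $\Theta_0$ be affine on each simplex and equal to $\delta_\eps\overline{w_c}$ at each vertex $c$. By \eqref{lip} and \eqref{pathword}, we have $|\Theta_0(c)-\End(z_c)|\le C'\eps$, with $C'$ independent of $C_1$.

If $C_1\ge C'+C_0$, then $\Theta_0+y-\delta_\eps g$ takes the value $y$. So $g$ is a convex combination of the values $\overline{w_c}$ at the vertices of a simplex. The projections of these values are within $C$ of $\pi(g)$, hence they are equal to $\pi(g)$ by construction. Lemma~\ref{splice} gives $|g|_S\le n-C_1+O(1)$, which is at most $n$ if $C_1$ is large.
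\end{proof}

From now on $C_1$ is fixed, and we study the \emph{boundary layer} $Y:=B^+\setminus B^-$.

\begin{remark}
We claim that
\begin{equation}\label{annulus}
|\dcc(y)-1|\lesssim\eps^{1/3}\qquad\text{for every } y\in Y .
\end{equation}
The upper bound follows from \eqref{holder}. Suppose that $\dcc(y)<1-C\eps^{1/3}$, with $C$ large. Follow a geodesic to $y$ and then the path $r\kappa_c$ of Remark~\ref{ballbox}, where $r^3$ is a large multiple of $\eps$. These paths have length at most $1-C_1\eps$ and end at $y\cdot\delta_rc$. If $\Theta$ is $C_1\eps$-close to this map, then $|\delta_r^{-1}(y^{-1}\Theta(c))-c|\le1$ on $[-1,1]^d$. By Brouwer's theorem $\Theta$ takes the value $y$. The condition on $y$ is open, so $y\in B^-$.
\end{remark}

Sections~\ref{cones}, \ref{models} and~\ref{layer} are devoted to the following estimate.

\begin{proposition}\label{key}
We have $\vol(Y)\lesssim\eps$.
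\end{proposition}

\section{Second-order variations and cones}\label{cones}

In this section $z\colon[0,T]\to\R^m$ is a path of length at most $1$, with end-point $x$. We set
\[
\eta:=\frac1{200d^2},
\]
and $\mu$ is a parameter in $(0,\mu_*]$, where $\mu_*$ is a sufficiently small constant. No constant depends on $z$ or on $\mu$.

A \emph{stretch} is a measurable map $\varphi\colon[0,T]\to[-1,1]^m$. It changes $z$ into the path with derivative $((1+\varphi_i)\dot z_i)_i$. Put
\[
Y_\varphi(t):=\sum_i\varphi_i(t)\dot z_i(t)\Ad_{\gamma(t)}e_i .
\]
The new end-point is $\rho_\varphi\,x$, where $\rho_\varphi$ is the final value of the solution of $\dot\rho=\rho\,Y_\varphi$ that starts at the identity. Since $\G$ has step at most $3$, the Magnus expansion reads $\log\rho_\varphi=\Omega_1(\varphi)+\Omega_2(\varphi)+\Omega_3(\varphi)$. Here $\Omega_j$ is homogeneous of degree $j$, and
\[
\Omega_1(\varphi)=\int Y_\varphi(t)\,\de t,\qquad
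\Omega_2(\varphi)=\frac12\iint_{s<t}[Y_\varphi(s),Y_\varphi(t)]\,\de s\,\de t .
\]
Similarly, inserting a mass $c$ of the letter $i$ at time $t$ contributes the factor $\exp(c\Ad_{\gamma(t)}e_i)$. The factors due to modifications on disjoint time intervals are multiplied in their time order.

We call $\varphi$ \emph{balanced} if $\int\varphi_i\,\de z_i=0$ for all $i$. A balanced stretch preserves the length, and $\log\rho_\varphi\in\g'$. As $\g'$ is abelian, balanced stretches $\varphi_b$ supported in non-overlapping intervals satisfy
\begin{equation}\label{additive}
\log\rho_{\sum_bc_b\varphi_b}=\sum_b\bigl(c_b\Omega_1(\varphi_b)+c_b^2\Omega_2(\varphi_b)+c_b^3\Omega_3(\varphi_b)\bigr)
\qquad\text{for } |c_b|\le1 .
\end{equation}

\subsection{The body of a path}
Let $\Klin$ be the convex hull of the vectors $\Ad_{\gamma(t)}e_i$, for all $t$ and $i$. It is symmetric, because $S$ is. Among these vectors choose a basis $(f_j)$ of their span that generates a parallelotope of maximal volume. By Cramer's rule, every element of $\Klin$ has coordinates in $[-1,1]$ in this basis. Write $f_j=\Ad_{\gamma(\tau_j)}e_{i_j}$.

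For an interval $I\subseteq[0,T]$, define the body
\[
\cK(I):=\overline{\conv}\Bigl(\Klin\cup B_\mu\cup\{\pm\Omega_2(\varphi):\varphi\text{ balanced and supported in } I\}\Bigr).
\]
It increases with $I$, and $B_\mu\subseteq\cK(I)\subseteq B_C$. It also depends continuously on $I$. Indeed, if we remove from $I$ a part of total mass $\beta$, then a balanced stretch can be rebalanced on the remainder by scaling down the positive or the negative part of each $\varphi_i$. This changes $\Omega_2(\varphi)$ by $O(\beta)$.

Put $N_0:=(d+1)(2d+1)$. We call $I$ \emph{rich} if it contains $N_0$ non-overlapping intervals $J$ with $\vol\cK(J)\ge\mu^\eta\vol\cK(I)$. By \eqref{convex}, these intervals satisfy
\begin{equation}\label{rich}
\cK(J)\supseteq c\mu^\eta\cK(I).
\end{equation}

\begin{lemma}\label{richpartition}
The interval $[0,T]$ can be cut into boundedly many rich intervals, none of which contains a time $\tau_j$ in its interior.
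\end{lemma}

\begin{proof}
First cut at the times $\tau_j$. Suppose that an interval $I$ is not rich. Then a one-point interval $J$ satisfies $\vol\cK(J)<\mu^\eta\vol\cK(I)$. Starting from the left, cut off from $I$ successive maximal intervals $J$ with $\vol\cK(J)\le\mu^\eta\vol\cK(I)$. By continuity, equality holds for all of them except possibly the last. So we get at most $N_0$ intervals. Repeat the procedure on those that are not rich. All the volumes lie between $c\mu^d$ and $C$, so it stops after at most $d/\eta+O(1)$ rounds.
\end{proof}

\begin{definition}
For each $z$ and $\mu$, fix a partition as in Lemma~\ref{richpartition}. Let $K=K_\mu(z)$ be the convex hull of the bodies $\cK(I)$, over the intervals $I$ of the partition. We say that $z$ is \emph{$\mu$-regular} if $K\supseteq B_{\mu^{1-2\eta}}$. We put $\widehat K=\widehat K_\mu(z):=\de R_x(K)\subseteq\R^d$, where $R_x$ is the right translation by $x$.
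\end{definition}

The linear map $\de R_x$ and its inverse have bounded norm.

\begin{remark}\label{fields}
Taking $t=0$ and $t=T$ in the definition of $\Klin$, we see that $\widehat K$ contains the values at $x$ of the right-invariant and the left-invariant vector fields defined by each $e_i$. It also contains the dilation vector $\frac{\de}{\de\lambda}\delta_\lambda x|_{\lambda=1}=\de R_x(v_0)$, where $v_0:=\Omega_1(1,\dots,1)\in\Klin$.
\end{remark}

\subsection{Cones of stably reached points}

\begin{proposition}\label{cone}
There is a constant $C_2$ with the following property. Put
\[
t_0:=C_2\,\eps\mu^{-1-d\eta},\qquad t_1:=C_2^{-1}\mu^{1+d\eta}.
\]
If $z$ is $\mu$-regular, then there is a convex set $\cC\subseteq C\widehat K$, with $\vol\cC\gtrsim\mu^{d^2\eta}\vol\widehat K$, such that
\[
y+tw\in B^-\qquad\text{whenever}\quad|y-x|\le C_0\eps,\quad w\in\cC,\quad t_0\le t\le t_1 .
\]
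\end{proposition}

\begin{proof}
We select vectors $w_1,\dots,w_d\in K$ one at a time. Given $w_1,\dots,w_{k-1}$, choose a covector $\xi_k$ that vanishes on them and satisfies $\max_K\xi_k=1$. We look for $w_k\in K$ with $|\xi_k(w_k)|\gtrsim\mu^\eta$.

The maximum of $\xi_k$ is attained on $\cK(I)$ for some interval $I$ of the partition. By \eqref{rich}, each of the $N_0$ subintervals $J$ of $I$ satisfies $\max_{\cK(J)}\xi_k\ge c\mu^\eta$. By regularity, $\max_{B_\mu}\xi_k\le\mu^{2\eta}$, which is smaller than $c\mu^\eta/2$. So there are two possibilities.

If $\max_{\Klin}\xi_k\ge c\mu^\eta/2$, we take for $w_k$ a suitable $f_j$, and we call the index $k$ \emph{linear}.

Otherwise, each $J$ supports a balanced stretch $\varphi_J$ with $|\xi_k(\Omega_2(\varphi_J))|\ge c\mu^\eta/2$. Each previous step has used at most $2d+1$ of the intervals $J$. Among the unused ones we can therefore find $2d+1$ for which the numbers $\xi_k(\Omega_2(\varphi_J))$ have the same sign. By the Borsuk--Ulam theorem, the odd map
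\[
S^{2d}\to\g\times\g,\qquad
(c_J)\mapsto\Bigl(\sum_Jc_J\Omega_1(\varphi_J),\ \sum_Jc_J^3\Omega_3(\varphi_J)\Bigr),
\]
has a zero. At this zero, put $\psi_k:=\sum_Jc_J\varphi_J$ and $w_k:=\sum_Jc_J^2\Omega_2(\varphi_J)\in K$. Then $|\xi_k(w_k)|\gtrsim\mu^\eta$. Moreover, \eqref{additive} gives the exact identity
\begin{equation}\label{pure}
\log\rho_{s\psi_k}=s^2w_k\qquad\text{for } 0\le s\le1 .
\end{equation}
In this case we call $k$ \emph{quadratic}.

The vectors $w_k$ form a basis. Writing an element of $K$ in this basis and applying $\xi_d,\xi_{d-1},\dots,\xi_1$ in turn, we find that
\begin{equation}\label{fat}
B_\mu\subseteq K\subseteq C\mu^{-d\eta}\Bigl\{\sum_kc_kw_k:|c_k|\le1\Bigr\}.
\end{equation}
With $v_0$ as in Remark~\ref{fields}, define
\[
\cC:=\de R_x\Bigl\{\sum_kc_kw_k-4d\,v_0:\tfrac34\le c_k\le\tfrac54\Bigr\}.
\]
Then $\cC\subseteq C\widehat K$, and the bound on its volume follows from \eqref{fat}.

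Fix $t\in[t_0,t_1]$. For $c\in\Delta:=[0,2t]^d$, modify $z$ as follows. For each quadratic $k$, apply the stretch $\sqrt{c_k}\,\psi_k$. For each linear $k$, with $w_k=f_j$, insert a mass $c_k$ of the letter $i_j$ at time $\tau_j$. Finally multiply the whole path by $1-4dt$. This gives a continuous family $(z_c)$ with
\[
\ell(z_c)\le(1+2dt)(1-4dt)\le1-2dt\le1-C_1\eps .
\]
No insertion takes place in the interior of an interval $I$ of the partition. By \eqref{additive} and \eqref{pure}, the stretches in $I$ contribute exactly the factor $\exp(\sum c_kw_k)$, where the sum is over the quadratic indices attached to $I$. So the end-point is multiplied by boundedly many factors of size $O(t)$, and is then dilated. Hence
\[
\End(z_c)=x+\de R_x\Bigl(\sum_kc_kw_k-4dt\,v_0\Bigr)+O(t^2).
\]

Let $|y-x|\le2C_0\eps$, let $w\in\cC$, and let $\Theta$ be $C_1\eps$-close to $c\mapsto\End(z_c)$. For some $c^*\in[\frac34t,\frac54t]^d$ we have
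\[
\Theta(c)-(y+tw)=\de R_x\sum_k\bigl(c_k-c_k^*+r_k(c)\bigr)w_k ,
\]
where the $r_k$ are continuous. By \eqref{fat}, $|r_k|\lesssim\mu^{-1-d\eta}(t^2+\eps)$. If $C_2$ is large, then $|r_k|\le t/2$. So $c\mapsto c^*-r(c)$ maps $\Delta$ into itself and has a fixed point. Thus $y+tw$ is stably reached. If $|y-x|\le C_0\eps$, the same holds for all nearby points, so $y+tw\in B^-$.
\end{proof}

\subsection{Brackets of first-order variations}
The next lemma does not require $z$ to be regular.

\begin{lemma}\label{brackets}
The interval $[0,T]$ can be cut into boundedly many intervals $I$ such that
\begin{equation}\label{good}
[\Omega_1(\varphi),\Omega_1(\varphi')]\in C\mu^{-2\eta}K
\qquad\text{for all stretches } \varphi,\varphi' \text{ supported in } I .
\end{equation}
\end{lemma}

\begin{proof}
Let $I$ be contained in an interval of the partition that defines $K$. Then $\Omega_2(\psi)\in K$ for every balanced $\psi$ supported in $I$. Let $a_i$ be the mass of the letter $i$ in $I$, and call the letter \emph{heavy} if $a_i\ge\mu$. The other letters contribute $O(\mu)$ to the bracket in \eqref{good}, and $B_\mu\subseteq K$. So we may ignore them. In particular, \eqref{good} holds if no letter is heavy.

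Otherwise, let $I^-$ and $I^+$ be the shortest initial and final segments of $I$ in which every heavy letter $i$ has mass at least $\mu^\eta a_i$. In each of them, some heavy letter has mass exactly $\mu^\eta a_i$. If they cover $I$, we cut $I$ into $I^-$ and a subinterval of $I^+$. If they do not, we cut $I$ into $I^-$, a middle part $I^0$, and $I^+$.

We claim that $I^0$ satisfies \eqref{good}. Let $\varphi$ and $\varphi'$ be supported in $I^0$ and involve only heavy letters. Extend $\mu^\eta\varphi$ to a balanced stretch $\psi$ that is constant on $I^-$ and vanishes outside $I^-\cup I^0$. Extend $\mu^\eta\varphi'$ to a balanced stretch $\psi'$ in the same way, using $I^+$. The vector
\[
\Omega_2(\psi+\psi')-\Omega_2(\psi)-\Omega_2(\psi')
=\frac12\Bigl(\iint_{s<t}-\iint_{s>t}\Bigr)[Y_\psi(s),Y_{\psi'}(t)]\,\de s\,\de t
\]
belongs to $6K$. The sum of the two integrals is $[\Omega_1(\psi),\Omega_1(\psi')]$, which vanishes because both entries lie in $\g'$. In the region $s>t$, the integrand vanishes unless $s,t\in I^0$. Therefore
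\[
\iint_{s>t}[Y_\varphi(s),Y_{\varphi'}(t)]\,\de s\,\de t\in6\mu^{-2\eta}K .
\]
Exchanging $\varphi$ and $\varphi'$ gives the same for the region $s<t$. The claim follows by adding.

We repeat the construction on the two outer parts. At each round the mass of some heavy letter is multiplied by at most $\mu^\eta$. This happens at most $1/\eta+1$ times for each letter, so the procedure stops after boundedly many rounds.
\end{proof}

\section{Polynomial models and thin sets}\label{models}

The body $K$ comes from an infinite-dimensional family of variations. We now show that it controls the derivative of a finite-dimensional parametrization of the end-points.

\begin{proposition}\label{model}
For each $\mu\le\mu_*$ there are polynomial maps $\Phi\colon\R^k\to\R^d$ and $\Psi\colon\R^k\to\R^{k'}$, with $k$, $k'$ and the degrees bounded independently of $\mu$, that have the following property. For every path $z$ of length at most $1$ there is $\theta\in[-C,C]^k$ such that $\Phi(\theta)=\End(z)$, $\Psi(\theta)=0$, and
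\[
\de\Phi_\theta(\theta')\in C\mu^{-3\eta}|\theta'|\,\widehat K_\mu(z)
\qquad\text{for every } \theta'\in\ker\de\Psi_\theta .
\]
\end{proposition}

We need some notation and a preparatory lemma. Let $I$ be one of the intervals of Lemma~\ref{brackets}, with left end-point $t_I$. Let $a_i$ be the mass of the letter $i$ in $I$, and put $E_i:=a_ie_i$. We parametrize $I$ by $[0,1]$ and write $z_i(t)-z_i(t_I)=a_i\zeta_i(t)$. Here $\zeta$ is a path from $0$ to $\mathbf 1:=(1,\dots,1)$, whose $i$-th coordinate is chosen arbitrarily if $a_i=0$. We can arrange that $\sum_i\zeta_i(t)=mt$.

Let $\cP$ be the space of $1$-forms on $\R^m$ whose coefficients are polynomials of degree at most $2$. For an interval $J\subseteq[0,1]$, let $T_J\in\cP^*$ denote integration along $\zeta|_J$. Let $\cA_a$ be the pull-back of $\cA$ under the linear map $\zeta\mapsto\sum_i\zeta_iE_i$.

Given a covector $\nu$ with $\max_K\nu\le1$, put $\nu_I:=\nu\circ\Ad_{\gamma(t_I)}$. Since $B_\mu\subseteq K$, we have $|\nu_I|\lesssim\mu^{-1}$.

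\begin{lemma}\label{gauge}
There is $\alpha=\sum_j\alpha_j\,\de\zeta_j\in\cP$, with coefficients $O(\mu^{-1})$, such that $\de\alpha=\de(\nu_I\circ\cA_a)$ and
\[
|\alpha_j(\zeta(t))|\lesssim\mu^{-2\eta},\qquad|T_J(\partial_j\alpha)|\lesssim\mu^{-2\eta}
\]
for all $j$, all $t\in[0,1]$ and all intervals $J\subseteq[0,1]$.
\end{lemma}

\begin{proof}
In this proof we write $p:=\sum_i\zeta_iE_i$ and $\omega:=\de(\nu_I\circ\cA_a)$. By \eqref{dA},
\[
\omega(\partial_i,\partial_j)=\nu_I\bigl([E_i,E_j]+[p,[E_i,E_j]]\bigr).
\]
Put $q(t):=\frac12\int_0^t[p,\de p]$ and
\[
Z_j(t):=\Ad_{\gamma(t_I)^{-1}\gamma(t)}E_j=E_j+[p,E_j]+[q,E_j]+\tfrac12[p,[p,E_j]].
\]
Since $\Klin\subseteq K$, we have $|\nu_I(Z_j(t))|\le1$. Moreover $\frac{\de}{\de t}\nu_I(Z_j)=\omega(\dot\zeta,\partial_j)$. Hence
\begin{equation}\label{first}
\Bigl|\int_J\omega(\dot\zeta,\partial_j)\,\de t\Bigr|\le2\qquad\text{for every interval } J .
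\end{equation}

By \eqref{good}, for all measurable $\varphi,\varphi'\colon[0,1]\to[-1,1]$,
\begin{equation}\label{second}
\Bigl|\nu_I\Bigl(\Bigl[\int\varphi Z_i\,\de\zeta_i,\int\varphi'Z_j\,\de\zeta_j\Bigr]\Bigr)\Bigr|\lesssim\mu^{-2\eta}.
\end{equation}
Let $m_i:=\int_0^1p\,\de\zeta_i$. Taking $\varphi=\varphi'=1$ in \eqref{second}, we get
\[
k_{ij}:=\nu_I\bigl([E_i,E_j]+[[m_i,E_i],E_j]-[[m_j,E_j],E_i]\bigr)=O(\mu^{-2\eta}).
\]
Taking instead $\varphi=\mathbf 1_{[0,t]}-\zeta_i(t)$ and $\varphi'=1$, we get
\[
\nu_I\Bigl(\Bigl[\int_0^t[p-m_i,E_i]\,\de\zeta_i,\ E_j\Bigr]\Bigr)=O(\mu^{-2\eta}).
\]
Summing over $i$ shows that $\nu_I([q(t),E_j])=\frac12\sum_i\zeta_i(t)\,\nu_I([[m_i,E_i],E_j])+O(\mu^{-2\eta})$. So the polynomials
\[
H_j(\zeta):=\nu_I\Bigl(E_j+[p,E_j]+\tfrac12[p,[p,E_j]]+\tfrac12\sum_i\zeta_i[[m_i,E_i],E_j]\Bigr)
\]
are $O(\mu^{-2\eta})$ along the path. By the Jacobi identity,
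\begin{align*}
\partial_iH_j-\partial_jH_i
&=\nu_I\bigl(2[E_i,E_j]+\tfrac32[p,[E_i,E_j]]+\tfrac12[[m_i,E_i],E_j]-\tfrac12[[m_j,E_j],E_i]\bigr)\\
&=\tfrac32\,\omega(\partial_i,\partial_j)+\tfrac12k_{ij}.
\end{align*}
Define $\alpha_j:=\frac23H_j-\frac16\sum_ik_{ij}\zeta_i$. As $k_{ij}=-k_{ji}$, we have $\de\alpha=\omega$, and the first bound holds. By Cartan's formula, $\partial_j\alpha=\omega(\partial_j,\cdot)+\de\alpha_j$. So the second bound follows from the first one and \eqref{first}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{model}]
Adding trivial intervals, we may assume that the number of intervals in Lemma~\ref{brackets} is the same for all paths. By \eqref{flux},
\begin{equation}\label{product}
\End(z)=\prod_I\exp\bigl(T^I(\cA_{a^I})\bigr)\exp\Bigl(\sum_ia^I_ie_i\Bigr),
\end{equation}
where $a^I$ is the vector of masses of $I$, and $T^I$ is its functional $T_{[0,1]}$. The masses will be among the parameters. We next parametrize each $T^I$, dropping the index $I$.

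Put $R:=\lceil\mu^{-\eta}\rceil$, $L:=\lceil1/\eta\rceil$ and $M:=\dim\cP+1$. Cut an interval $J$ into $R$ equal parts. Then $T_J/R$ is the average of the functionals of the parts. By Carath\'eodory's theorem, it is a convex combination of $M$ of them. Starting from $J_\emptyset:=[0,1]$ and iterating, we obtain intervals $J_\sigma$ of length $R^{-l}$ and weights $\lambda_\sigma\in[0,1]$, indexed by $\sigma\in\{1,\dots,M\}^l$ with $l\le L$, such that
\[
T_{J_\sigma}=R\sum_{h=1}^M\lambda_{\sigma h}T_{J_{\sigma h}}\qquad\text{for } l<L .
\]
Let $x_\sigma$ be the value of $\zeta$ at the left end-point of $J_\sigma$. Then $x_\emptyset=0$ and $x_{\sigma h}=x_\sigma+R^{-l}o_{\sigma h}$, with $|o_{\sigma h}|\le m$. Taylor's formula is exact on $\cP$. So, for $\sigma$ of length $L$, there are bounded numbers $r_{\sigma,\beta,j}$ with
\[
T_{J_\sigma}(\alpha)=\sum_j\sum_{|\beta|\le2}R^{-(|\beta|+1)L}\,r_{\sigma,\beta,j}\,\partial^\beta\alpha_j(x_\sigma)
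\qquad\text{for every }\alpha\in\cP .
\]
These three formulas express $T=T_{J_\emptyset}$ as a polynomial function of $(\lambda,o,r)$, which depends only on $\mu$. Its degree and the number of its variables are bounded.

Let $\theta$ be the list of the parameters $(a,\lambda,o,r)$ of all the intervals $I$, and let $\Phi(\theta)$ be the right-hand side of \eqref{product}. Let $\Psi(\theta)=0$ be the system
\begin{equation}\label{exact}
T^I(\de f)=f(\mathbf 1)-f(0),
\end{equation}
for all $I$ and all monomials $f$ of degree at most $3$. It is satisfied by the parameters $\theta$ of $z$.

Fix $\theta'\in\ker\de\Psi_\theta$ and a covector $\nu$ with $\max_K\nu\le1$. We must show that $\nu$ is $O(\mu^{-3\eta}|\theta'|)$ on $\de R_x^{-1}\de\Phi_\theta(\theta')$. Varying $a_i^I$ alone amounts to varying an actual path. The corresponding derivative is $\int\Ad_{\gamma(t)}e_i\,\de\zeta_i$, which lies in $\Klin$.

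The other parameters of $I$ contribute $T'(\nu_I\circ\cA_a)$, where $T'\in\cP^*$ is the derivative of $T^I$ in the direction $\theta'$. By \eqref{exact}, $T'$ vanishes on closed forms. So this contribution equals $T'(\alpha)$, with $\alpha$ given by Lemma~\ref{gauge}. It remains to bound the partial derivatives of $T(\alpha)$ at $\theta$, with $\alpha$ held fixed. Let $\sigma$ have length $l$.
\begin{itemize}
\item The derivative in $\lambda_\sigma$ is at most $R^l|T_{J_\sigma}(\alpha)|\lesssim\mu^{-2\eta}$, since $J_\sigma$ has length $R^{-l}$.
\item Varying $o_\sigma$ translates $x_\sigma$ and all its descendants. The derivative in its $j$-th coordinate is therefore at most $R^lR^{-(l-1)}|T_{J_\sigma}(\partial_j\alpha)|\lesssim\mu^{-3\eta}$.
\item For $l=L$, the derivative in $r_{\sigma,\beta,j}$ is at most $R^{-|\beta|L}|\partial^\beta\alpha_j(x_\sigma)|$. For $\beta=0$ this is $O(\mu^{-2\eta})$, because $x_\sigma$ lies on the path. For $\beta\ne0$ it is $O(1)$, because $R^{-L}\le\mu$.\qedhere
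\end{itemize}
\end{proof}

The second result of this section bounds the measure of a set that admits such a parametrization. The usual estimate for nearly critical values \cite{YC} would give the bound $V$ below. The extra factor $\sigma$ comes from the non-integrability of the horizontal distribution, which we use at both ends of the path.

\begin{proposition}\label{tube}
Let $M\ge1$ and $\sigma,V>0$. Let $P(x,\theta)=0$ be a system of at most $M$ polynomial equations of degree at most $M$, in the variables $x\in\R^d$ and $\theta\in\R^k$, with $k\le M$. Let $E$ be the set of points $x\in B_M$ for which there are a solution $\theta\in[-M,M]^k$ and an ellipsoid $T$ centered at $0$ such that
\begin{enumerate}[(i)]
\item $\|w\|_T\le|\theta'|$ whenever $\de P_{(x,\theta)}(w,\theta')=0$;
\item $T$ contains the values at $x$ of the left-invariant and the right-invariant vector fields defined by each $e_i$;
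\item $\vol(T)\le V$ and $B_\sigma\not\subseteq T$.
\end{enumerate}
Then $\vol(E)\le C(M)\,\sigma V$. The constant does not depend on the coefficients of $P$.
\end{proposition}

\begin{proof}
We use three facts on semialgebraic sets, see \cite[Chapters 3, 6, 7]{vdD}. Choices can be made semialgebraically. Semialgebraic maps are $C^2$ outside a closed set of lower dimension. The number of isolated points of the members of a semialgebraic family is bounded. We regard $\sigma$, $V$ and the coefficients of $P$ as parameters of the family, so that all constants depend only on $M$.

Choose $\theta$ and $T$ as semialgebraic functions of $x\in E$. After removing a null set, we may assume that $E$ is open and that these functions, as well as those chosen below, are $C^2$. Differentiating $P(x,\theta(x))=0$ and using (i), we get
\begin{equation}\label{control}
\|w\|_T\le|\de\theta(w)|\qquad\text{for every } w\in\R^d .
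\end{equation}
Let $f$ be a bounded semialgebraic map on $E$ whose components include those of $\theta$. Then $\Lambda(x):=\{w:|\de f_x(w)|\le1\}$ is an ellipsoid contained in $T(x)$. By the Cauchy--Binet formula, $1/\vol\Lambda$ is comparable to the sum of the absolute values of the $d\times d$ minors of $\de f$. A map formed by $d$ components of $f$ has bounded image, and its fibers contain boundedly many regular points. So the area formula gives
\begin{equation}\label{area}
\int_E\frac{\de x}{\vol\Lambda(x)}\lesssim1 .
\end{equation}
Taking $f=\theta$ proves the statement when $\sigma$ is bounded below. Assume therefore that $\sigma$ is small. It suffices to find $f$ with $\vol\Lambda\lesssim\sigma\vol T$.

Fix $x\in E$. The left-invariant fields $e_i$, $[e_i,e_j]$ and $[e_h,[e_i,e_j]]$ span $\R^d$ uniformly on $B_M$. By (iii), one of them has $T$-norm $\gtrsim\sigma^{-1}$ at $x$, and by (ii) it is not an $e_i$. If $\|[e_i,e_j]\|_T\ge\sigma^{-1/2}$ for some $i,j$, put $(U_1,U_2):=(e_i,e_j)$. Otherwise, put $(U_1,U_2):=(e_h,\sigma^{1/2}[e_i,e_j])$, where $\|[e_h,[e_i,e_j]]\|_T\gtrsim\sigma^{-1}$. In both cases,
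\[
U_1(x),U_2(x)\in T\qquad\text{and}\qquad\|[U_1,U_2](x)\|_T\gtrsim\sigma^{-1/2}.
\]
In the same way we find two right-invariant fields $U_3,U_4$ with these properties. After cutting $E$ into boundedly many semialgebraic pieces, we may assume that the four fields do not depend on $x$.

For each of the two brackets, take a covector of dual $T$-norm $1$ that realizes its norm. One of these two covectors, or their average, is large on both brackets. So there is a semialgebraic $1$-form $\xi$ on $E$ with
\[
\max_T\xi\le1,\qquad|\xi([U_1,U_2])|\gtrsim\sigma^{-1/2},\qquad|\xi([U_3,U_4])|\gtrsim\sigma^{-1/2}.
\]
By \eqref{control}, we can write $\xi=\sum_jb_j\,\de\theta_j$, where $b$ is semialgebraic and $|b|\le1$. Put $u_i:=\xi(U_i)\in[-1,1]$, and take $f:=(\theta,b,u)$.

Fix $x$ again. For $s\in\R^4$, write $U_s:=\sum_is_iU_i$, and define
\[
\Sigma:=\{s\in[-1,1]^4:U_s(x)\in\Lambda\},\qquad\omega(s,s'):=\xi_x([U_s,U_{s'}]).
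\]
We have
\[
\omega(s,s')=\sum_is'_i\,\de u_i(U_s)-\sum_is_i\,\de u_i(U_{s'})-\sum_j(\de b_j\wedge\de\theta_j)(U_s,U_{s'}).
\]
Hence $|\omega|\lesssim1$ on $\Sigma\times\Sigma$. It follows that $|\Pf(\omega)\det(s^1,\dots,s^4)|\lesssim1$ for all $s^1,\dots,s^4\in\Sigma$. Left-invariant fields commute with right-invariant ones, so
\[
|\Pf(\omega)|=|\xi([U_1,U_2])\,\xi([U_3,U_4])|\gtrsim\sigma^{-1}.
\]
Thus the four-dimensional volume of $\Sigma$ is $O(\sigma)$.

On the other hand, $s\mapsto U_s(x)$ maps $[-1,1]^4$ into $4T$. Since $\Lambda\subseteq T$, the set $4T$ is covered by $O(\vol T/\vol\Lambda)$ translates of $\frac12\Lambda$. The preimage in $[-1,1]^4$ of one of them has volume $\gtrsim\vol\Lambda/\vol T$, and its difference set is contained in $2\Sigma$. We conclude that $\vol\Lambda/\vol T\lesssim\sigma$, and \eqref{area} completes the proof.
\end{proof}

\section{The volume of the boundary layer}\label{layer}

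For each $y\in Y$, fix a path $z_y$ of length at most $1$ with $|\End(z_y)-y|\le C_0\eps$. A \emph{$\mu$-cell} is a cube of the standard grid of side $\mu$ in $\R^d$.

\subsection{Counting cells}

\begin{lemma}\label{cells}
Let $\eps\le\mu\le\mu_*/2$ and $V>0$. Let $U$ be the union of the $\mu$-cells that contain points $y_0,\dots,y_d\in Y$, not necessarily distinct, such that $z_{y_0}$ is not $2\mu$-regular and the body
\begin{equation}\label{intersection}
T:=\widehat K_{2\mu}(z_{y_0})\cap\widehat K_\mu(z_{y_1})\cap\dots\cap\widehat K_\mu(z_{y_d})
\end{equation}
has volume at most $V$. Then $\vol(U)\lesssim\mu^{4/3-(5+3d)\eta}\,V$.
\end{lemma}

\begin{proof}
Let $(\Phi_0,\Psi_0)$ be the maps of Proposition~\ref{model} for $2\mu$, and let $(\Phi_i,\Psi_i)$, for $1\le i\le d$, be those for $\mu$. Consider the system
\[
x=\delta_\lambda\bigl(\Phi_i(\theta_i)+\mu u_i\bigr),\qquad\Psi_i(\theta_i)=0\qquad(0\le i\le d)
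\]
in the variables $x$ and $\theta:=(\lambda,(\theta_i),(u_i))$. Let $x'$ lie in one of the cells of $U$, and let $\lambda\in[\frac12,1]$. The point $x'$ is within $O(\mu)$ of the end-points of the paths $z_{y_i}$. So $x:=\delta_\lambda x'$ solves the system, with $\theta_i$ the parameters of $z_{y_i}$ and with $u_i$ bounded.

Each of the bodies in \eqref{intersection} contains $B_{c\mu}$. By Remark~\ref{fields}, the set $CT$ therefore contains the values at $x'$ of the dilation field and of the left-invariant and right-invariant fields $e_i$. Together with Proposition~\ref{model}, this shows that every solution $(w,\theta')$ of the linearized system satisfies
\[
w\in C\mu^{-3\eta}|\theta'|\,\delta_\lambda T .
\]
Moreover, $T$ does not contain $B_{C\mu^{1-2\eta}}$, because $z_{y_0}$ is not $2\mu$-regular. Take an ellipsoid that contains $C\mu^{-3\eta}\delta_\lambda T$ and is contained in a bounded multiple of it. It satisfies the conditions of Proposition~\ref{tube}, with $C\mu^{1-5\eta}$ and $C\mu^{-3d\eta}V$ in place of $\sigma$ and $V$. Hence all the sets $\delta_\lambda U$, for $\lambda\in[\frac12,1]$, lie in a single set of volume $O(\mu^{1-(5+3d)\eta}V)$.

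By \eqref{annulus} and \eqref{holder}, we have $|\dcc-1|\lesssim\mu^{1/3}$ on $U$. So we can find $\gtrsim\mu^{-1/3}$ values of $\lambda$ for which the sets $\delta_\lambda U$ are pairwise disjoint. Each has volume at least $2^{-Q}\vol(U)$, and the lemma follows.
\end{proof}

\subsection{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Proposition~\ref{key}]
Let $\mu$ range over the numbers $2^{-j}\mu_*$, with $j\ge0$, that are at least $\eps^{4/9}$. Let $\mu_0$ be the smallest of them. For these values of $\mu$ and large $n$, the numbers in Proposition~\ref{cone} satisfy $t_0\le t_1$. For $y\in Y$, let $\mu(y)$ be the largest $\mu$ in this range for which $z_y$ is $\mu$-regular, if there is one. The sets defined through $\mu(y)$ need not be measurable, so we estimate their outer measure, still denoted by $\vol$.

Suppose first that $\mu(y)$ is not defined. Then $z_y$ is not $\mu_0$-regular, so $\vol\widehat K_{\mu_0}(z_y)\lesssim\mu_0^{1-2\eta}$. We apply Lemma~\ref{cells} with $\mu=\mu_0/2$ and $y_0=\dots=y_d=y$. Since $(7+3d)\eta\le1/20$, the set of these points has measure
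\[
\lesssim\mu_0^{7/3-(7+3d)\eta}\lesssim\eps^{\frac49(\frac73-\frac1{20})}\le\eps .
\]

The other points are divided into the classes
\[
Y(\mu,D):=\{y\in Y:\mu(y)=\mu,\ D\le\vol\widehat K_\mu(z_y)<2D\},
\]
where $D$ is a power of $2$ with $\mu^d\lesssim D\lesssim1$. Fix $\mu$ and $D$. For each $\mu$-cell $q$ that meets $Y(\mu,D)$, put
\[
K_q:=\conv\bigcup_{y\in q\cap Y(\mu,D)}\widehat K_\mu(z_y),\qquad N_q:=\frac{\vol K_q}{D}.
\]
Then $1\le N_q\lesssim\mu^{-d}$. We show that the part of the class lying in $q$ is small in terms of $N_q$, and then that few cells have $N_q$ large.

\emph{The measure inside a cell.} For $w\in CK_q$, define
\[
Y_w:=\{y\in Y\cap q: y+tw\in B^-\text{ for all } t\in[t_0,t_1]\}.
\]
Since $B^-$ is open, the set of pairs $(y,w)$ with $y\in Y_w$ is Borel. As $Y$ does not meet $B^-$, the translates $Y_w+jt_0w$, for integers $0\le j\le t_1/t_0$, are pairwise disjoint. They all lie within distance $O(\mu)$ of $q$. Hence $\vol(Y_w)\lesssim\mu^dt_0/t_1$.

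By Proposition~\ref{cone}, every $y\in q\cap Y(\mu,D)$ belongs to $Y_w$ for a set of $w\in CK_q$ of volume $\gtrsim\mu^{d^2\eta}D$. Integrating over $w$ and using Fubini's theorem, we obtain
\begin{equation}\label{onecell}
\vol\bigl(q\cap Y(\mu,D)\bigr)\lesssim N_q\,\mu^{-d^2\eta}\,\frac{t_0}{t_1}\,\mu^d
\lesssim\eps\,N_q\,\mu^{-2-(d^2+2d)\eta}\vol(q).
\end{equation}
For $\mu=\mu_*$, the numbers of cells and of values of $D$ are bounded, and $N_q\lesssim1$. So these classes contribute $O(\eps)$. From now on, $\mu\le\mu_*/2$.

\emph{The number of cells.} In the union that defines $K_q$, choose $d$ vectors whose determinant is at least half of the supremum in absolute value. They belong to bodies $K_i:=\widehat K_\mu(z_{y_i})$, with $y_1,\dots,y_d\in q\cap Y(\mu,D)$. By Cramer's rule,
\[
K_q\subseteq C\conv(K_1\cup\dots\cup K_d).
\]
Put $y_0:=y_1$, and let $T$ be as in \eqref{intersection}. By the maximality of $\mu(y_0)$, the path $z_{y_0}$ is not $2\mu$-regular. So there is a unit covector $\nu$ with $\max_T\nu\lesssim\mu^{1-2\eta}$.

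Let $r$ be the smallest number such that $K_i\subseteq rT$ for all $i$. On the one hand, $K_q$ is a bounded set contained in $CrT$, so that
\[
\vol K_q\lesssim\max_{K_q}\nu\lesssim r\mu^{1-2\eta}.
\]
On the other hand, some $K_i$ contains $T$ and a vector of $T$-norm $r$. So \eqref{convex} gives $r\vol T\lesssim D$. Combining the two inequalities, we get
\[
\vol T\lesssim\frac{\mu^{1-2\eta}}{N_q}.
\]
By Lemma~\ref{cells}, the cells with $N\le N_q<2N$ have total volume $O(\mu^{7/3-(7+3d)\eta}/N)$.

We now sum \eqref{onecell} over these cells. The factor $N$ cancels, and their contribution is
\[
\lesssim\eps\,\mu^{1/3-(d^2+5d+7)\eta}\le\eps\,\mu^{1/4}.
\]
For each $\mu$ there are $O(\log(1/\mu))$ dyadic values of $D$, and as many of $N$. Therefore
\[
\vol(Y)\lesssim\eps+\eps\sum_\mu\mu^{1/4}\log^2(1/\mu)\lesssim\eps .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{shape}]
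Assume first that $\Gamma$ is torsion-free. For every finite set $X\subseteq\Gamma$ we have
\[
\vol(\delta_\eps(XF))=n^{-Q}\vol(F)\,\#X .
\]
By Propositions~\ref{between} and~\ref{key}, any two of the sets $\B$, $\delta_\eps(W_nF)$ and $\delta_\eps(P_nF)$ have a symmetric difference of volume $O(1/n)$. Hence
\[
\#W_n=\frac{\vol\B}{\vol F}\,n^Q+O(n^{Q-1})
\qquad\text{and}\qquad
\#(W_n\mathbin{\triangle}P_n)=O(n^{Q-1}).
\]
For every $g\in\Gamma$, the difference $|\,|g|_S-\dcc(g)|$ is at most one more than the number of integers $k\ge0$ with $g\in W_k\mathbin{\triangle}P_k$. If $g\in W_n$, then $\dcc(g)\lesssim n$ by \eqref{wordpath}, so only integers $k\lesssim n$ occur. Therefore
\[
\sum_{g\in W_n}\bigl|\,|g|_S-\dcc(g)\bigr|\le\#W_n+\sum_{k\le Cn}\#(W_k\mathbin{\triangle}P_k)\lesssim n^Q .
\]
This proves Theorem~\ref{shape}, and Theorem~\ref{main} for torsion-free groups.

In general, the torsion elements of $\Gamma$ form a finite normal subgroup $H$, and $\Gamma/H$ is torsion-free. Let $\overline W_n$ be the ball of $\Gamma/H$ for the image of $S$, and let $n_0:=\max_{h\in H}|h|_S$. Then
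\[
\#H\cdot\#\overline W_{n-n_0}\le\#W_n\le\#H\cdot\#\overline W_n ,
\]
and Theorem~\ref{main} follows.
\end{proof}

\subsection{Sharpness of the exponent}
The error term in Theorem~\ref{main} cannot be replaced by $o(n^{Q-1})$, for any value of $Q$ that occurs in class $3$.

\begin{example}\label{sharp}
Let $(\Gamma,S)$ be as in Theorem~\ref{main}. Consider $\Gamma':=\Gamma\times\Z/2\Z$, generated by $S\times\{0\}$ and the non-trivial element of the second factor. It has the same class and the same growth degree as $\Gamma$, and its balls satisfy $\#W'_n=\#W_n+\#W_{n-1}$. If $\#W_n=cn^Q+o(n^{Q-1})$, then
\[
\#W'_n=2cn^Q-Qc\,n^{Q-1}+o(n^{Q-1}).
\]
So for at least one of the two groups the error term is not $o(n^{Q-1})$.
\end{example}

\end{document}
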